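\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The maximal Galois action on the Picard group of a K3 surface}
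\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that the Galois group acts on the geometric Picard group of a non-supersingular K3 surface through a group of order at most $(\#W(E_7))^2=8\,427\,641\,241\,600$. The bound is attained over a number field, and only by the group $W(E_7)\times W(E_7)$ in Picard number $15$.
\end{abstract}

\section{Introduction}

A \emph{K3 surface} over a field $F$ is a smooth, projective, geometrically connected surface $X$ with trivial canonical bundle and $H^1(X,\mathcal O_X)=0$. Over $\C$ its finite groups of automorphisms are known. Mukai \cite{mukai} found the $11$ maximal groups which act symplectically, the largest having order $960$, and Hashimoto \cite{hashimoto} determined the actions on cohomology. Without the symplectic condition the largest order is $3840$, by a theorem of Kond\=o \cite{kondo}. Brandhorst and Hashimoto \cite{BH} listed the non-symplectic extensions of Mukai's groups, and Brandhorst and Hofmann \cite{BHo} completed the classification.

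Over a field which is not closed, a K3 surface has a second finite group of symmetries. Let $F^s$ be a separable closure of $F$, let $N=\Pic(X_{F^s})$, and let $G$ be the image of $\Gal(F^s/F)$ in the orthogonal group $O(N)$. This is the Galois group of the \emph{splitting field} of $X$, the smallest extension over which all divisor classes become invariant. It fixes an ample class and sits in an exact sequence
\[1\rightarrow G_s\rightarrow G\rightarrow O(N^\vee/N).\]
In characteristic zero the kernel $G_s$ is a group of symplectic automorphisms. So $G$ is an extension of a symplectic action, like the groups in \cite{BH}. But the quotient need not be cyclic, since $G$ may act differently on each primary part of $N^\vee/N$. We prove the analogue of Kond\=o's theorem for these groups. Put
\[\Theta=(\#W(E_7))^2=2^{20}\cdot 3^8\cdot 5^2\cdot 7^2=8\,427\,641\,241\,600,\]
where $W(E_7)\cong\{\pm1\}\times\Sp_6(2)$ is the Weyl group.

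\begin{thm}\label{thm:galois}
Let $X$ be a K3 surface over a field $F$. If $F$ has positive characteristic, assume that $X$ has finite height. Let $G$ be the Galois group of its splitting field.
\begin{enumerate}
\item[(1)] We have $\#G\leq\Theta$.
\item[(2)] If $\#G=\Theta$, then $X$ has geometric Picard number $15$ and $G\cong W(E_7)\times W(E_7)$.
\item[(3)] There is a K3 surface of degree $22$ over a number field with $\#G=\Theta$.
\end{enumerate}
\end{thm}

The first two parts follow from a statement about the ample cone. It applies equally to the monodromy of the Picard lattice in a smooth projective family.

\begin{thm}\label{thm:bound}
Let $X$ be a complex projective K3 surface and $G\leq O(\NS_X)$ a group fixing an ample class $h$. Then $\#G\leq\Theta$. In case of equality $\NS_X$ has rank $15$, and $G\cong W(E_7)\times W(E_7)$ acts on $h^\perp\otimes\Q$ by the sum of its two reflection representations.
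\end{thm}

For abelian varieties the corresponding question concerns the field of definition of the endomorphisms. Silverberg \cite{silverberg} gave a multiple of its degree, Guralnick and Kedlaya \cite{GK} found the optimal multiple, and R\'emond \cite{remond} determined the largest degree which occurs. Theorem \ref{thm:galois} is the counterpart of R\'emond's theorem. For K3 surfaces the customary estimates use only that $G$ is a finite group of integral matrices, see \cite[Ch.~17]{huybrechts}. As $G$ fixes an ample class, the best one gets in this way is $2^{19}\cdot 19!\approx 6.4\cdot10^{22}$, the largest order of a finite subgroup of $\GL_{19}(\Q)$. The finite part of the Galois action on the transcendental cohomology is studied by Elsenhans and Jahnel \cite{EJ}.

Like R\'emond, we start from known results on large finite linear groups. Two properties of K3 surfaces then restrict $G$. First, $N^\vee/N$ is generated by $22-\rank N$ elements. Together with Mukai's theorem this limits the simple groups occurring in $G$ (Section \ref{sec:symplectic}). Second, $h^\perp$ contains no roots. Hence rotations of order $3$ and quaternion groups which move only a small subspace use up generators of $N^\vee/N$ (Section \ref{sec:support}). A commutator argument turns the absence of such elements into a loss of order which multiplies over blocks of imprimitivity (Section \ref{sec:matrix}). Theorem \ref{thm:bound} is proved in Section \ref{sec:bound}, and the extremal surface is constructed in Section \ref{sec:maximal}.

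\begin{rem}
The proof quotes the published lists of maximal finite rational matrix groups and of primitive permutation groups of small degree (Theorem \ref{thm:tables}). All other calculations can be done by hand. The extremal surface comes from Hilbert's irreducibility theorem, so we obtain neither its equations nor an explicit base field.
\end{rem}

\noindent\textbf{Open problems}

\noindent The following questions are not answered here.
\begin{enumerate}
\itemsep0pt
\item Is the bound attained over $\Q$? Find equations for an extremal surface.
\item Determine the maximum for each Picard number, in particular for singular K3 surfaces.
\item Determine the maximum for monodromy groups of families over $\C$.
\item Treat supersingular K3 surfaces.
\end{enumerate}

\section{Lattices}

We fix notation and collect three facts on discriminant forms. Our reference is \cite{nikulin}.

Let $L$ be an even lattice with bilinear form $\langle\cdot\,,\cdot\rangle$ and dual $L^\vee$. We write $L(m)$ for $L$ with the form multiplied by $m$, and $L_p=L\otimes\Z_p$. The discriminant group $L^\vee/L$ carries the discriminant form $q_L$ with values in $\Q/2\Z$. For a finite abelian group $\Delta$, let $\Delta_p$ be its $p$-part and $\ell_p(\Delta)$ the minimal number of generators of $\Delta_p$. The root lattices $A_n,D_n,E_n$ are positive definite. The Weyl group of a root system $R$ is $W(R)$, and $H'$ is the commutator subgroup of a group $H$. We say that $H$ \emph{involves} a simple group if the latter is a quotient of a subgroup of $H$.

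\begin{lem}\label{lem:local}
Let $\Delta=L^\vee/L$ with $\ell_p(\Delta)\leq t$, and let $\Gamma\leq O(\Delta_p)$. Then $\Gamma$ has a normal $p$-subgroup such that the quotient embeds in the orthogonal group of a non-degenerate quadratic space of dimension at most $t$ over $\F_p$ if $p$ is odd, and in $\Sp_{2m}(2)$ with $2m\leq t$ if $p=2$.
\end{lem}
\begin{proof}
The $\F_p$-spaces $\Delta[p^i]/(\Delta[p^{i-1}]+p\Delta[p^{i+1}])$, $i\geq 1$, carry $\Gamma$-invariant non-degenerate symmetric bilinear forms. Their dimensions add up to $\ell_p(\Delta)$, and the automorphisms of $\Delta_p$ acting trivially on all of them form a $p$-group. For $p=2$, recall in addition that the isometry group of a non-degenerate symmetric bilinear form on $\F_2^n$ is an extension of some $\Sp_{2m}(2)$, $2m\leq n$, by a $2$-group.
\end{proof}

\begin{thm}[{\cite[Thm.~1.10.1]{nikulin}}]\label{thm:nikulin}
Let $q$ be a discriminant form on $\Delta$ and $n=n_++n_-$ with $n_\pm\geq0$. An even lattice of signature $(n_+,n_-)$ with discriminant form $q$ exists if the following hold.
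\begin{enumerate}
\item[(1)] The signature of $q$ is $n_+-n_-$ modulo $8$, and $\ell_p(\Delta)\leq n$ for all $p$.
\item[(2)] For each odd $p$ with $\ell_p(\Delta)=n$, the $p$-adic lattice of rank $n$ with discriminant form $q|_{\Delta_p}$ has determinant $(-1)^{n_-}\#\Delta$ up to the square of a unit.
\item[(3)] The form $q$ has an orthogonal summand of order $2$.
\end{enumerate}
\end{thm}

We normalize the spinor norm so that the reflection $s_v$ in a vector $v$ has spinor norm $\langle v,v\rangle/2$. If $v\in L_p$ and this number is a $p$-adic unit, then $s_v$ preserves $L_p$ and acts trivially on $L_p^\vee/L_p$. The next lemma is the usual way of computing the image of $O(L)$ in $O(L^\vee/L)$, as in \cite{nikulin,MM}.

\begin{lem}\label{lem:approx}
Let $T$ be an indefinite even lattice of rank at least $5$. Let $\varepsilon\in\{\pm1\}$ and $\theta\in\Q^\times$. Suppose that for every prime $p$ we are given $\gamma_p\in O(T_p)$ of determinant $\varepsilon$ and spinor norm $\theta$. Then some $g\in O(T)$ acts on each $(T^\vee/T)_p$ as $\gamma_p$ does.
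\end{lem}
\begin{proof}
The space $T\otimes\Q$ is isotropic, so it represents every rational number. Thus it has an isometry $g_0$ of determinant $\varepsilon$ and spinor norm $\theta$. The elements $g_0^{-1}\gamma_p$ lie in the local spinor kernels, and almost all of them preserve $T_p$. By strong approximation \cite[104:4]{omeara} there is a rational isometry $g_1$ such that $g=g_0g_1$ preserves every $T_p$ and is arbitrarily close to $\gamma_p$ for $p\mid\det T$.
\end{proof}

\section{The symplectic part}\label{sec:symplectic}

In this section we restrict the simple groups involved in $G$.

From here to the end of the proof of Theorem \ref{thm:bound}, let $X$, $h$ and $G$ be as in that theorem. We put
\[N=\NS_X,\quad \Delta=N^\vee/N,\quad K=h^\perp\subseteq N,\quad V=K\otimes\Q,\quad t=22-\rank N.\]
Thus $t\geq2$ is the rank of the transcendental lattice, and $\dim V=21-t$. Since $K$ is negative definite, $G$ is a finite subgroup of $\GL(V)$. Let $G_s$ be the kernel of $G\rightarrow O(\Delta)$.

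\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(1)] $K$ contains no vector of square $-2$.
\item[(2)] $\ell_p(\Delta)\leq t$ for all primes $p$.
\item[(3)] $G_s$ is induced by a group of symplectic automorphisms of $X$. In particular $\#G_s\leq960$, and $G_s$ involves $\Alt_6$ only if $G_s\cong\Alt_6$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A class of square $-2$ is effective up to sign, so it is not orthogonal to $h$.
(2) The group $\Delta$ is also the discriminant group of the transcendental lattice.
(3) An element of $G_s$ extends to $H^2(X,\Z)$ by the identity on the transcendental lattice. The extension fixes the period and an ample class. Now apply the Torelli theorem and Mukai's list \cite{mukai}.
\end{proof}

We use a theorem of Feit and Tits \cite{FT}. Let $E$ be an algebraically closed field. If a finite subgroup of $\GL_n(E)$ involves a non-abelian simple group, then that simple group embeds in $\PGL_n(E)$ or in $\Sp_{2m}(2)$ for some $m$ with $2^m\leq n$. We also need the following lower bounds for the degree of a non-trivial projective representation \cite[\S\S5.3, 5.4]{KL}. In every characteristic they are $m-2$ for $\Alt_m$, $m\geq9$, and $8$ for the simple group $\Omega_8^+(2)$. In odd characteristic the bound for $\Alt_8$ is $7$.

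\begin{lem}\label{lem:simple}
\begin{enumerate}
\item[(1)] If $6\leq t\leq8$, then $G$ does not involve $\Alt_{t+3}$.
\item[(2)] If $t\leq7$, then $G$ does not involve $\Omega_8^+(2)$.
\item[(3)] If $t\leq6$, then at most one factor in a composition series of $G$ involves $\Alt_8$. If $t\leq5$, then none does.
\item[(4)] If $t\leq3$ and $\#G>11520$, then $G$ does not involve $\Alt_6$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gamma_p$ be the image of $G$ in $O(\Delta_p)$. Then $G$ has a normal series whose factors are $G_s$ and one subgroup of each $\Gamma_p$. The structure of $\Gamma_p$ is given by Lemma \ref{lem:local}.

(1) and (2) follow from the facts just quoted, since neither $\Alt_9$ nor $\Omega_8^+(2)$ embeds in $\Sp_6(2)$.

(3) For odd $p$ we have $\SO_6(\overline\F_p)\cong\SL_4(\overline\F_p)/\{\pm1\}$, so $\Gamma_p$ does not involve $\Alt_8$. Modulo a $2$-group, $\Gamma_2$ is a subgroup of $\Sp_6(2)$, whose order is not divisible by $7^2$. For $t\leq5$ it is even a subgroup of $\Sp_4(2)\cong\Sym_6$.

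(4) Here $\Gamma_2$ is solvable. For odd $p$ we have $O_3(\F_p)\cong\{\pm1\}\times\PGL_2(p)$, which does not involve $\Alt_6$ by Dickson's list of subgroups. So if $G$ involves $\Alt_6$, then $G_s\cong\Alt_6$. Its coinvariant lattice has rank $19$ and therefore equals $K$. But then $\#O(K)=11520$ by \cite[Table~1]{BH}.
\end{proof}

\section{Isometries with small support}\label{sec:support}

The \emph{support} of a subgroup $H\leq G$ is the subspace $(V^H)^\perp=\sum_{g\in H}(1-g)V$. A \emph{rotation} is an element of order $3$ whose support is a plane. We show that rotations satisfy a divisibility condition similar to the familiar one for reflections, and that they contribute to $\Delta$.

\begin{definition}
A sublattice of $K$ is a \emph{divisible root lattice of scale $m$} if it is isometric to $R(-m)$ for a root lattice $R$ and all its products with vectors of $N$ lie in $m\Z$.
\end{definition}

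The scale is an integer, and $m\geq2$ by Lemma \ref{lem:basic}(1). We identify the sublattice with $R$ as a group. The dual $R^\vee\subseteq V$ is always taken for the unscaled form.

\begin{lem}\label{lem:length}
Let $R_1,\dots,R_k$ be pairwise orthogonal divisible root lattices whose scales are divisible by a prime $p$. Put $R=\bigoplus R_j$ and $L=N\cap(R\otimes\Q)$. Then $L\subseteq R^\vee$ and
\[t\;\geq\;\rank R-\ell_p(L/R)\;\geq\;\sum_{j}\bigl(\rank R_j-\ell_p(R_j^\vee/R_j)\bigr).\]
\end{lem}
\begin{proof}
The inclusion holds by definition, and it gives the second inequality. For $x\in R$ we have $x/p\in N^\vee$. The resulting homomorphism $R\rightarrow\Delta[p]$ has kernel $R\cap pL$. So its image is isomorphic to $(R+pL)/pL$, which has dimension $\rank R-\ell_p(L/R)$. Now use Lemma \ref{lem:basic}(2).
\end{proof}

\begin{lem}\label{lem:roots}
\begin{enumerate}
\item[(1)] The intersection of $N$ with the support of a rotation in $G$ is a divisible root lattice of type $A_2$.
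\item[(2)] Let $Q\leq G$ be a quaternion group of order $8$ whose support has dimension $4$. Then the support is spanned by a divisible root lattice of type $D_4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U$ be the support and $\Pi$ the orthogonal projection of $N$ to $U$. For every element $g$ of the group in question, $(1-g)\Pi=(1-g)N\subseteq N\cap U$.

(1) The lattice $N\cap U$ is a free module of rank one over the Eisenstein integers $\Z[\omega]$, so it is isometric to some $A_2(-m)$. Moreover $\Pi\subseteq(1-\omega)^{-1}A_2=A_2^\vee$, which is the required divisibility.

(2) The space $U$ is a left module of rank one over the rational Hamilton quaternions, and every $Q$-invariant quadratic form on it is a multiple of the norm. Let $\mathcal H$ be the Hurwitz order. The elements $1-g$, $g\in Q$, span its two-sided ideal $\mathfrak p=(1+i)\mathcal H$. For the norm form, $\mathfrak p$ is the root lattice $D_4$ and $\mathcal H$ is its dual. Left ideals of $\mathcal H$ are principal, so $\mathcal H\Pi=\mathcal Hv$ for some $v\in U$. Then $\mathfrak pv=\mathfrak p\Pi\subseteq N$ is isometric to some $D_4(-m)$, and $\Pi\subseteq\mathcal Hv=D_4^\vee$.
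\end{proof}

\begin{prop}\label{prop:support}
Let $H_1,\dots,H_k$ be conjugate subgroups of $G$ with pairwise orthogonal supports.
\begin{enumerate}
\item[(1)] If $H_1$ is generated by a rotation, then $t\geq k$.
\item[(2)] If $H_1$ is a quaternion group of order $8$ with support of dimension $4$, then $t\geq4$. If in addition $k\geq2$, then $t\geq6$.
\item[(3)] Suppose that $H_1$ acts on its support as $W(R)'$ in the reflection representation. Then $t\geq4k$ for $R=D_5,D_6$, we have $t\geq5k$ for $R=E_6$, and $t\geq6k$ for $R=D_7,E_7$.
\end{enumerate}
Moreover, if $t\leq5$, then $G$ does not contain two subgroups as in (3) of type $E_6$ with orthogonal supports, conjugate or not.
\end{prop}
\begin{proof}
A divisible root lattice in the support of $H_1$ is carried by $G$ to one of the same type and scale $m$ in the support of each $H_j$. Thus (1) follows from Lemmas \ref{lem:roots} and \ref{lem:length}, applied to any prime $p\mid m$.

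(2) We may assume $k\leq2$. Let $R=D_4^{\oplus k}$ and let $L$ be as in Lemma \ref{lem:length}. If $m$ has an odd prime factor, then $t\geq4k$. If $4\mid m$, then $2L\subseteq R$ gives $\frac12L\subseteq\frac14R\subseteq N^\vee$, and again $t\geq4k$. Let $m=2$. Every non-zero class of $D_4^\vee/D_4$ then contains a vector of square $-2$. Hence $L/R$ meets each summand $D_4^\vee/D_4$ trivially. So $\ell_2(L/R)\leq2(k-1)$ and $t\geq2k+2$.

(3) The group $W(R)'$ is $2^{n-1}\rtimes\Alt_n$ for $R=D_n$, and it is simple for $R=E_6,E_7$. In each case it is generated by the conjugates of a single rotation. The lattices $A_2(-m)$ attached to these conjugates generate a lattice in which all products are divisible by $m$. This is a divisible root lattice $\widetilde R$ of the same rank as $R$. Each of the rotations is a product of two reflections of $\widetilde R$, so $H_1\leq W(\widetilde R)$. Therefore $\widetilde R$ is irreducible. It follows that $\ell_p(\widetilde R^\vee/\widetilde R)\leq2$, and that this number is at most $1$ in odd rank. If $R=E_6$, then $\widetilde R=E_6$, because $W(A_6)$ and $W(D_6)$ are smaller than $H_1$. Now apply Lemma \ref{lem:length}.

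In the last statement both scales must be powers of $3$, as any other prime factor would give $t\geq6$. Then Lemma \ref{lem:length} with $p=3$ gives $t\geq10$.
\end{proof}

\section{Finite rational matrix groups}\label{sec:matrix}

In this section we embed $G$ in a product of wreath products and estimate its index there.

An irreducible finite subgroup of $\GL_b(\Q)$ is \emph{primitive} if it does not permute the summands of a decomposition of $\Q^b$ into proper subspaces. It is \emph{monomial} if it is conjugate to a subgroup of $W(B_b)=\{\pm1\}\wr\Sym_b$. We write $\pm W(R)$ for the group generated by $W(R)$ and $-1$. The following facts are read off from \cite{plesken,NP}, from \cite{sims} and from \cite{atlas}, respectively. The first two lists are also libraries in \cite{gap}.

\begin{thm}\label{thm:tables}
\begin{enumerate}
\item[(1)] Finite subgroups of $\GL_{12}(\Q)$ have order at most $2^{12}\cdot12!$. A primitive finite subgroup of $\GL_b(\Q)$, $2\leq b\leq19$, is conjugate to a subgroup of one of the following groups.
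\[
\begin{array}{c|l}\hline
b&\text{groups}\\\hline
2&W(G_2)\\
3&\text{none}\\
4&W(F_4),\ \pm W(A_4)\\
5&\pm W(A_5)\\
6&\pm W(E_6),\ \pm W(A_6),\ \text{groups of order at most }672\\
7&W(E_7)\\
8&W(E_8),\ \pm W(A_8),\ \text{groups of order less than }10^5\\
9,\dots,19&\pm W(A_b),\ \ 2^{1+8}.\Omega_8^+(2)\text{ if }b=16,\ \text{groups of order at most }4.6^b\\\hline
\end{array}
\]
\item[(2)] Consider primitive permutation groups of degree $n$ which do not contain $\Alt_n$. For $n=6,7,8,9$ their order is at most $120,168,1344,1512$, respectively. For $n=8$ they lie in $\AGL_3(2)$ or $\PGL_2(7)$. For $9\leq n\leq20$ their order is at most $2.3^n$, except for $M_{12}$ in degree $12$.
\item[(3)] The maximal subgroups of $\Sp_6(2)$ of index less than $120$ are $W(E_6)$, $\Sym_8$ and $2^5\rtimes\Sym_6$, of index $28$, $36$ and $63$. Those of $\Omega_8^+(2)$ of index less than $11200$ are
\[\Sp_6(2),\quad 2^6\rtimes\Alt_8,\quad \Alt_9,\quad (3\times W(E_6)').2,\quad 2^{1+8}\rtimes\Sym_3^3,\]
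of index $120$, $135$, $960$, $1120$ and $1575$. Proper subgroups of $W(E_6)'$ have index at least $27$. The proper subgroups of $\Alt_8$ of index less than $28$ are $\Alt_7$ and $\AGL_3(2)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:E}
\begin{enumerate}
\item[(1)] A subgroup of $W(E_7)$ which does not involve $\Alt_6$ has order at most $24192$.
\item[(2)] A subgroup of $W(E_8)$ of index less than $120$ involves $\Omega_8^+(2)$. A subgroup of index less than $960$ involves $\Alt_8$.
\item[(3)] A primitive subgroup of $W(E_8)$ which does not involve $\Alt_6$ has order at most $192000$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{thm:tables}(3), a subgroup of $\Sp_6(2)$ of index less than $120$ involves $\Alt_6$. This gives (1). For $H\leq W(E_8)$ let $\bar H$ be the image of $H\cap W(E_8)'$ in $W(E_8)'/\{\pm1\}\cong\Omega_8^+(2)$. Its index is at most that of $H$. If $\bar H$ is proper of index less than $960$, then it has index at most $7$ in $\Sp_6(2)$ or in $2^6\rtimes\Alt_8$. This gives (2).

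If (3) fails for $H$, then $\bar H$ has index at most $3628$. As $\bar H$ does not involve $\Alt_6$, it is $2^6\rtimes\AGL_3(2)$ or has index at most $2$ in $2^{1+8}\rtimes\Sym_3^3$. In both cases $H$ has a normal $2$-subgroup $Q$ of order at least $2^8$. Abelian normal subgroups of a primitive group are cyclic, so all characteristic abelian subgroups of $Q$ are cyclic. By a theorem of P.~Hall \cite[III.13.10]{huppert}, $Q$ is a central product of an extraspecial (or trivial) group and a group which is cyclic or of maximal class. Such a subgroup of $\GL_8(\Q)$ has order at most $2^7$, a contradiction.
\end{proof}

Write $V$ as a direct sum of irreducible $\Q[G]$-modules, which we call the \emph{constituents}. In a constituent of dimension $d$ choose a system of imprimitivity with subspaces of least possible dimension. If these are lines and $d>1$, then group them into minimal blocks of size at least $2$ for the permutation action of $G$, allowing a single block. In this way the constituent becomes a direct sum of $k$ subspaces of dimension $b=d/k$, its \emph{blocks}. The group $G$ permutes them through a transitive group $P\leq\Sym_k$. The stabilizer of a block acts on it through a group $H\leq\GL_b(\Q)$. Either $d=1$, or $H$ is primitive with $b\geq2$, or $H$ is monomial and permutes the $b\geq2$ coordinate lines primitively. Every simple group involved in $H$ or $P$ is involved in $G$.

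\begin{lem}\label{lem:large}
If $b\geq9$, then $\#H\leq4.6^b$, except possibly in the following cases:
\begin{enumerate}
\itemsep0pt
\item[(1)] $H\leq W(B_b)$ involves $\Alt_b$, or $H\leq\pm W(A_b)$ involves $\Alt_{b+1}$;
\item[(2)] $b=16$ and $H$ involves $\Omega_8^+(2)$;
\item[(3)] $b=12$ and $H\leq\{\pm1\}\wr M_{12}$ involves $M_{12}$.
\end{enumerate}
\end{lem}
\begin{proof}
For monomial $H$ this is Theorem \ref{thm:tables}(2). An irreducible subgroup of $\pm W(A_b)$ has primitive image in $\Sym_{b+1}$, so the same statement applies. A subgroup of $2^{1+8}.\Omega_8^+(2)$ which does not involve $\Omega_8^+(2)$ has index at least $120$, hence order less than $10^9$. The remaining groups are covered by Theorem \ref{thm:tables}(1).
\end{proof}

For each constituent choose a finite group $M$ with $H\leq M\leq\GL_b(\Q)$. After identifying its blocks by means of elements of $G$, we obtain
\[G\leq\widehat G=\prod M\wr P,\]
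where the product runs over the constituents. The group $\widehat G$ need not preserve $K$ or the form. Proposition \ref{prop:support} says that certain subgroups of $\widehat G$ which act on one block only are not contained in $G$. The next lemma shows that each block then makes its own contribution to the index.

For a non-abelian finite group $S$ define $\lambda(S)>0$ by
\[\lambda(S)^2=\min\bigl\{[S:A]\cdot[S:B]\;\bigm|\;A,B\leq S,\ [A,B]\neq S'\bigr\}.\]

\begin{lem}\label{lem:index}
Let $S_1,\dots,S_n$ be pairwise commuting subgroups of $\widehat G$ such that $G$ contains none of the $S_j'$. Then $[\widehat G:G]\geq\lambda(S_1)\cdots\lambda(S_n)$. Moreover we have the following lower bounds.
\[
\begin{array}{c|ccccc}\hline
S&\Sym_3&\SL_2(3)&W(D_m)',\ m\geq5&W(E_6)'&W(E_7)'\\\hline
\lambda(S)\geq&2&3&m&27&28\\\hline
\end{array}
\]
\end{lem}
\begin{proof}
Let $J$ be the preimage of $G$ under the product homomorphism $S_1\times\dots\times S_n\rightarrow\widehat G$. Its index is at most $[\widehat G:G]$. Let $A_j$ and $B_j$ be the projections to $S_j$ of
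\[J\cap(S_1\times\dots\times S_j)\quad\text{and}\quad J\cap(S_j\times\dots\times S_n).\]
The index of $J$ equals both $\prod[S_j:A_j]$ and $\prod[S_j:B_j]$. A commutator of elements of the two displayed groups lies in $S_j$, so $[A_j,B_j]\leq J\cap S_j$. Hence $[A_j,B_j]\neq S_j'$. Multiplying the two expressions for the index proves the first claim.

For each group in the table, the given number $\mu$ is a lower bound for the index of a proper subgroup. So it remains to consider pairs with $A=S$. Then $[S,B]$ is a normal subgroup of $S$ properly contained in $S'$. This forces $B$ to be trivial for $\Sym_3$ and for the two simple groups, central for $\SL_2(3)$, and contained in $2^{m-1}$ for $W(D_m)'$. In each case $[S:B]\geq\mu^2$.
\end{proof}

\begin{table}[ht]
\caption{The loss $\lambda$ per block}\label{tbl:loss}
\[
\begin{array}{c|c|c|l}\hline
M&S&\lambda&\text{condition}\\\hline
W(G_2),\ W(B_3),\ \pm W(A_4)&W(A_2)&2&k>t\\
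W(F_4)&\SL_2(3)\text{ twice}&9&t\leq3,\text{ or }t\leq5\text{ and }k\geq2\\
\{\pm1\}\wr\AGL_3(2)&\SL_2(3)&3&t\leq3\\
W(B_5)&W(D_5)'&5&4k>t\\
W(B_6)&W(D_6)'&6&4k>t\\
W(B_7)&W(D_7)'&7&6k>t\\
\pm W(E_6)&W(E_6)'&27&5k>t\\
W(E_7)&W(E_7)'&28&6k>t\\\hline
\end{array}
\]
\end{table}

\begin{prop}\label{prop:main}
For each constituent let $\lambda$ be as in Table \ref{tbl:loss} if $M$ appears there and the condition holds, and let $\lambda=1$ otherwise. Then
\begin{equation}\label{eq:main}
\#G\leq\prod\,(\#M/\lambda)^k\cdot\#P .
\end{equation}
For $t=5$ we may in addition take $\lambda=27$ for all constituents with $M=\pm W(E_6)$, with at most one exception, which has $k=1$.
\end{prop}
\begin{proof}
We first describe the subgroups $S\cong\SL_2(3)$. In $W(F_4)$ take the left and the right multiplications by Hurwitz units. These two groups commute. In $\{\pm1\}\wr\AGL_3(2)$ index the coordinates by $(x,z)\in\F_2^2\times\F_2$ and identify those with $z=1$ with the standard basis of the quaternions. Let the quaternion group act on them by left multiplication and trivially on the other four. The underlying permutations are the affine maps $(x,z)\mapsto(x+za,z)$. Adjoin the permutation $(x,z)\mapsto(\sigma x,z)$ with $\sigma\in\GL_2(2)$ of order $3$. In all three cases $S'$ is a quaternion group moving a space of dimension $4$.

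Now place a copy of $S$ on every block for which $\lambda>1$, or both copies in the case of $W(F_4)$. These subgroups of $\widehat G$ commute. Suppose that $G$ contains one of the commutator subgroups. This subgroup consists of isometries and fixes all other blocks pointwise, so its support is orthogonal to them. Conjugating by $G$ gives $k$ subgroups with pairwise orthogonal supports. Under the condition in the table this contradicts Proposition \ref{prop:support}. So Lemma \ref{lem:index} gives \eqref{eq:main}. For $t=5$, the last statement of Proposition \ref{prop:support} shows that $G$ contains $W(E_6)'$ on at most one block.
\end{proof}

\section{The bound}\label{sec:bound}

We now prove Theorem \ref{thm:bound}. Suppose that $\#G\geq\Theta$. If $t\geq9$, then $\dim V\leq12$ and $\#G\leq2^{12}\cdot12!<2\cdot10^{12}$. Hence $t\leq8$. We call $(\#M/\lambda)^k\cdot\#P$ the \emph{contribution} of a constituent.

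\subsection{Picard numbers 19 and 20}

Let $t\leq3$. By Lemma \ref{lem:simple}(4), $G$ does not involve $\Alt_6$. Theorem \ref{thm:tables}(2) shows that $\#P$ is at most $120,168,1344,1512$ for $k=6,7,8,9$, since the imprimitive groups of these degrees are smaller. Thus $(\#P)^{1/k}\leq2.61$ for all $k\leq9$. We choose $M$ as follows.
\begin{itemize}
\itemsep0pt
\item For $2\leq b\leq4$ take one of $W(B_2)$, $W(G_2)$, $W(B_3)$, $W(F_4)$ and $\pm W(A_4)$. Note that $W(B_4)\leq W(F_4)$.
\item For $b=5,6$ take $W(B_5)$, $W(B_6)$ or $\pm W(E_6)$ if possible. Otherwise take $M=H$, which has order at most $240$ for $b=5$ and at most $1440$ for $b=6$.
\item For $b=7$ take $M=H$. Its order is at most $2^7\cdot168$ if it is monomial, and at most $24192$ if it is primitive (Lemma \ref{lem:E}).
\item For $b=8$ and $H$ monomial take $\{\pm1\}\wr\AGL_3(2)$ or $\{\pm1\}\wr\PGL_2(7)$, so that $\#M/\lambda\leq114688$. For $H$ primitive take $M=H$. Its order is at most $192000$, by Lemma \ref{lem:E} and because it has index at least $9$ if it lies in $\pm W(A_8)$.
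\item For $b=1$ and $b\geq9$ take $M=H$. For $b\geq9$ we have $\#H\leq4.6^b$, as all exceptions in Lemma \ref{lem:large} involve $\Alt_6$.
\end{itemize}
With the losses of Table \ref{tbl:loss} we get the following estimates.
\[
\begin{array}{c|c|r|c|r}\hline
b&k&\#M/\lambda\leq&(\#P)^{1/k}\leq&4.78^b\geq\\\hline
1&1&2&1&4.78\\
2&\leq3&12&1.82&22.8\\
2&\geq4&8&2.61&22.8\\
3&\leq3&48&1.82&109\\
3&\geq4&24&2.61&109\\
4&\leq3&240&1.82&522\\
4&4&128&2.61&522\\
5&\leq3&768&1.82&2495\\
6&\leq2&7680&1.415&11927\\
7&\leq2&24192&1.415&57015\\
8&\leq2&192000&1.415&272535\\\hline
\end{array}
\]
In each row the product of the third and fourth entries is less than the fifth. So a constituent of dimension $d$ contributes at most $4.78^d$, unless $(b,k)$ is $(6,3)$ or $(9,2)$. If neither occurs, then
\[\#G\leq4.78^{19}<8.2\cdot10^{12}<\Theta.\]
In the two remaining cases $d=18$, and the contribution is at most $6\cdot7680^3$ or $2\cdot4.6^{18}$. Both numbers are less than $3\cdot10^{12}$. The rest of $V$ has dimension at most $1$, so $\#G<6\cdot10^{12}$. Hence $t\geq4$.

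\subsection{Weights}

Put $c=1152^{1/4}$, where $1152=\#W(F_4)$. The \emph{weight} of a group $M\leq\GL_b(\Q)$ is $w(M)=\#M/c^b$. The weight of a constituent of dimension $d$ is its contribution divided by $c^d$. It is at most $(w(M)/\lambda)^k\,k!$. By \eqref{eq:main}, the product of the weights of all constituents is at least $\Theta/c^{21-t}$, and
\begin{equation}\label{eq:threshold}
\begin{array}{c|ccccc}\hline
t&4&5&6&7&8\\\hline
\Theta/c^{21-t}>&0.82&4.78&27.8&162&946\\\hline
\end{array}
\end{equation}
Table \ref{tbl:weights} gives upper bounds for the weights of the groups in Theorem \ref{thm:tables}(1) and Lemma \ref{lem:large}. For $b\leq7$ we choose $M$ to be $W(B_b)$ or a group from Theorem \ref{thm:tables}(1), with $W(F_4)$ in place of $W(B_4)$. For $b\geq8$ we take $M=H$.

\begin{table}[ht]
\caption{Upper bounds for weights}\label{tbl:weights}
\[
\begin{array}{c|ll|l}\hline
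b&\multicolumn{2}{c|}{\text{groups}}&\text{all others}\\\hline
1&\{\pm1\}:0.344&&\\
2&W(B_2):0.236&W(G_2):0.354&\\
3&W(B_3):0.243&&\\
4&&W(F_4):1&0.209\\
5&W(B_5):0.573&&0.215\\
6&W(B_6):1.179&\pm W(E_6):2.652&0.258\\
7&W(B_7):2.833&W(E_7):12.75&\\
8&W(B_8):7.78&W(E_8):525&0.547\\
9&W(B_9):24.1&\pm W(A_9):0.94&0.26\\
10&W(B_{10}):82.5&\pm W(A_{10}):1.78&0.26\\
\geq11&\multicolumn{2}{l|}{\text{cases (1), (2) of Lemma \ref{lem:large}: excluded below}}&0.26\\\hline
\end{array}
\]
\end{table}

\subsection{Picard numbers 17 and 18}

Let $t=4$ or $5$. By Lemma \ref{lem:simple}(3), $G$ does not involve $\Alt_8$. We claim that every constituent has weight at most $1$, and at most $0.573$ if its dimension is odd, with two kinds of exceptions. These have $k=1$ and either $M=W(B_6)$, or $M=\pm W(E_6)$ and $t=5$. The second kind occurs at most once.
\begin{itemize}
\itemsep0pt
\item For $M=W(G_2)$ and $k\leq5$ the weight is at most $0.67$. For $6\leq k\leq8$ we have $\lambda=2$, and the weight is less than $0.04$. For $W(B_2)$ it is less than $0.39$, and for $W(B_3)$ at most $0.243$.
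\item For $M=W(F_4)$ the weight is $1$ if $k=1$, and at most $k!/9^k$ otherwise.
\item For $M=W(B_5)$ and $k=1$ it is at most $0.573$.
\item The loss of Table \ref{tbl:loss} applies to $W(B_5)$ and $W(B_6)$ if $k\geq2$, to $\pm W(E_6)$ with the stated exception, and always to $W(B_7)$ and $W(E_7)$. Hence in all remaining non-exceptional cases with $4\leq b\leq7$ we have $w(M)/\lambda\leq0.258$ for $b\leq6$ and $w(M)/\lambda\leq0.456$ for $b=7$. As $bk\leq17$, the weight is at most $0.456$.
\item For $b=8$, a monomial $H$ has order at most $2^8\cdot1344$, and a subgroup $H$ of $W(E_8)$ has index at least $960$ by Lemma \ref{lem:E}. Thus $w(H)\leq0.547$, and the weight is less than $0.6$.
\item For $b\geq9$ we have $k=1$, and cases (1) and (2) of Lemma \ref{lem:large} involve $\Alt_8$. So the weight is at most $0.26$.
\end{itemize}
This proves the claim. There are at most two constituents of dimension $6$. If $t=5$, then the product of the weights is at most $2.652\cdot1.179<3.2$. If $t=4$, then $\dim V=17$ and some constituent has odd dimension. So the product is at most $0.573\cdot1.179^2<0.8$. Both contradict \eqref{eq:threshold}.

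\subsection{Picard numbers 14, 15 and 16}

Let $6\leq t\leq8$, so that $\dim V\leq15$. Here we ignore the losses and use $\lambda=1$. By Lemma \ref{lem:simple}, $G$ does not involve $\Alt_{t+3}$, and for $t\leq7$ it does not involve $\Omega_8^+(2)$. In the latter case a subgroup $H$ of $W(E_8)$ has weight at most $525/120$. Table \ref{tbl:weights} and Lemma \ref{lem:large} give the following upper bounds for the weight of a constituent of dimension $d$. For $d=1,\dots,5$ they are
\[0.344,\quad0.354,\quad0.243,\quad1,\quad0.573,\]
and for larger $d$ they are as follows.
\[
\begin{array}{c|cccccccccc}\hline
d&6&7&8&9&10&11&12&13&14&15\\\hline
t=6&2.66&2.84^*&7.78&0.26&0.67&0.26&14.1&0.26&16.1^*&1.13\\
t=7&2.66&2.84^*&7.78&24.1&0.67&0.26&14.1&0.26&16.1^*&\\
t=8&2.66&2.84^*&525&24.1&82.5&0.26&14.1&0.26&&\\\hline
\end{array}
\]
The starred entries exclude $M=W(E_7)$. For this group the bounds are $12.75$ if $d=7$ and $326$ if $d=14$. At most two constituents have dimension $6$ or more, and all others have weight at most $1$.

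Let $t=8$, so that $\dim V=13$. The product of the weights is at most $525$, contradicting \eqref{eq:threshold}.

Let $t=6$, so that $\dim V=15$. If $W(E_7)$ does not occur, then the product is at most $7.78\cdot2.84<22.1$. Suppose that it occurs on two blocks. Then $G$ has index at most $4$ in $(W(E_7)\wr\Sym_2)\times\{\pm1\}$, so it contains $\Sp_6(2)\times\Sp_6(2)$ as a normal subgroup. This contradicts Lemma \ref{lem:simple}(3). Therefore $W(E_7)$ occurs on exactly one block $V_7$, and the other constituents have total weight greater than $27.8/12.75>2$. Their dimensions add up to $8$, and every partition of $8$ with at least two parts gives a product of at most $1$. So there is just one other constituent $V_8$. For $k\geq2$ its weight would be at most $2$. Hence $G$ acts on $V_8$ through a subgroup of $W(B_8)$ or of $W(E_8)$, of order at most $\#W(B_8)$.

The image of $G$ on $V_7$ has order at least $\Theta/\#W(B_8)$. So it has index at most $3$ in $W(E_7)$ and contains $\Sp_6(2)$. The kernel of the action on $V_7$ has order at least $\#W(E_7)$. So it has index at most $3$ in $W(B_8)$ or at most $240$ in $W(E_8)$, and it involves $\Alt_8$. Again two composition factors of $G$ involve $\Alt_8$, contradicting Lemma \ref{lem:simple}(3).

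We are left with $t=7$ and $\dim V=14$. Unless $W(E_7)$ occurs on two blocks, the product of the weights is at most $12.75\cdot2.84<37$. Hence $G$ is a subgroup of $W(E_7)\wr\Sym_2$ of index at most $2$, and it contains $W(E_7)'\times W(E_7)'$. If $G$ exchanged the two blocks, then Proposition \ref{prop:support}(3) would give $t\geq12$. So $G=W(E_7)\times W(E_7)$. This proves Theorem \ref{thm:bound}.\qed

\begin{proof}[Proof of Theorem \ref{thm:galois}(1) and (2)]
We have $\Pic(X_{F^s})=\Pic(X_{\overline F})$, and $G$ fixes the class of an ample divisor defined over $F$. In characteristic zero, this lattice with its ample class is that of a complex K3 surface by the Lefschetz principle. A K3 surface of finite height over an algebraically closed field has a lift to characteristic zero for which specialization is an isomorphism of geometric Picard lattices \cite[\S4]{LM}, and an ample class lifts to an ample class. So Theorem \ref{thm:bound} applies in both cases.
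\end{proof}

\section{The group of maximal order}\label{sec:maximal}

In this section we prove Theorem \ref{thm:galois}(3). The two copies of $W(E_7)$ will act on the discriminant group at the primes $2$ and $5$.

Let $e\in E_7^\vee$ be a vector of square $3/2$, and let $h$ be a vector of square $22$. Let $N_0$ be the overlattice of $\Z h\oplus E_7(-5)$ generated by $h/2+e$. This vector has square $(22-30)/4=-2$, so $N_0$ is even of determinant $-11\cdot5^7$. We put
\[N=E_7^\vee(-4)\oplus N_0.\]
This is an even lattice of signature $(1,14)$. The complement $h^\perp=E_7^\vee(-4)\oplus E_7(-5)$ has no vector of square $-2$. The group $W=W(E_7)\times W(E_7)$ acts on $h^\perp$. Since $W(E_7)$ acts trivially on $E_7^\vee/E_7$, the action extends to $N$ and fixes $h$.

The discriminant group of $N$ is $\Delta=\Delta_2\oplus\Delta_5\oplus\Delta_{11}$ with
\[\Delta_2=\tfrac14E_7/E_7^\vee\cong\Z/2\Z\oplus(\Z/4\Z)^6,\qquad\Delta_5\cong E_7/5E_7,\qquad\Delta_{11}=\langle h/11\rangle.\]
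The first factor of $W$ acts faithfully on $\Delta_2$ and the second faithfully on $\Delta_5$. Each acts trivially on the other two summands. The class of $e/2$ in $\Delta_2$ has order $2$ and square $-3/2$, so it generates an orthogonal summand.

\begin{lem}\label{lem:embedding}
The lattice $N$ has a primitive embedding into the K3 lattice $\Lambda$. If $T$ is the orthogonal complement, then $T_2$ represents every $a\in\Z_2$ with $a\equiv6\bmod8$.
\end{lem}
\begin{proof}
We apply Theorem \ref{thm:nikulin} to the form $-q_N$ and the signature $(2,5)$. Conditions (1) and (3) hold. Condition (2) concerns only $p=5$, where the local lattice is $E_7(5)\otimes\Z_5$, of determinant $2\cdot5^7$. The quotient of $-\#\Delta=-2^{13}\cdot5^7\cdot11$ by this number is $-2^{12}\cdot11$, which is a square in $\Z_5^\times$. So $T$ exists. Gluing it to $N$ gives an even unimodular lattice of signature $(3,19)$.

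The discriminant group of $T$ has an element of order $2$ and square $3/2$. Twice a representative is a vector $v\in T_2$ with $\langle v,v\rangle\equiv6\bmod8$ and $\langle v,T_2\rangle\subseteq2\Z_2$. Therefore $T_2=\Z_2v\oplus L(4)$, where $L$ is unimodular of rank $6$. Such a lattice $L$ contains an even unimodular hyperbolic plane, so $L(4)$ represents all of $8\Z_2$.
\end{proof}

\begin{lem}\label{lem:extend}
Every element of $W$ extends to an isometry of $\Lambda$.
\end{lem}
\begin{proof}
Identify $T^\vee/T$ with $\Delta$ by the glue map. We have to show that the image of $O(T)$ in $O(\Delta)$ contains $W$. The maps $O(T_p)\rightarrow O(\Delta_p)$ are surjective \cite[Thm.~1.9.5]{nikulin}, and commutators have trivial determinant and spinor norm. By Lemma \ref{lem:approx} the image contains $O(\Delta)'$, hence $W'$. It remains to treat the central elements $(1,-1)$ and $(-1,1)$.

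The isometry $-1$ of $T_p$ has determinant $-1$ and spinor norm $2^{-7}\det T$, which is $-55$ up to a square. For $p\neq2,5$ the lattice $T_p$ has a unimodular summand of rank at least $6$, so it represents all units. Note that $-1$ and $11$ are squares in $\Q_5$.

For $(1,-1)$ take $\gamma_5=-1$. For $p\neq5$ let $\gamma_p$ be the reflection in a vector of square $-10$. Such a vector exists for $p=2$ by Lemma \ref{lem:embedding}. All $\gamma_p$ have determinant $-1$ and spinor norm $-5$.

For $(-1,1)$ take $\gamma_2=-s_v$, where $v\in T_2$ has square $110$, and take $\gamma_5=1$. For the other primes let $\gamma_p$ be the product of the reflections in vectors of square $2$ and $-2$. All $\gamma_p$ have determinant $1$ and spinor norm $-1$.

All reflections used here act trivially on $\Delta$. So in both cases Lemma \ref{lem:approx} provides the required isometry of $T$.
\end{proof}

The extensions need not preserve the two components of the period domain. For this reason complex conjugation enters the next proof.

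\begin{proof}[Proof of Theorem \ref{thm:galois}(3)]
Let $\mathcal F$ be the moduli stack over $\Q$ of polarized K3 surfaces of degree $22$ \cite{rizov}. Let $\mathcal M$ be the stack of pairs $(X,j)$, where $j\colon N\rightarrow\Pic(X)$ is a primitive isometric embedding and $j(h)$ is ample. It is a smooth Deligne--Mumford stack over $\Q$, see \cite[\S2]{achter}. The group $W$ acts on $\mathcal M$ by $w(X,j)=(X,j\circ w^{-1})$, and the forgetful morphism $\mathcal M\rightarrow\mathcal F$ is invariant.

Let $Z\subseteq\mathcal M_\C$ consist of the pairs admitting an isometry $\eta\colon H^2(X,\Z)\rightarrow\Lambda$ such that $\eta\circ j$ is the embedding of Lemma \ref{lem:embedding}. This is an open and closed condition. By Lemma \ref{lem:extend} the substack $Z$ is stable under $W$. Let
\[\mathcal D=\{\C\sigma\in\mathbb P(T\otimes\C)\mid\langle\sigma,\sigma\rangle=0,\ \langle\sigma,\bar\sigma\rangle>0\},\]
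and remove from it the loci $\delta^\perp$ for all $\delta\in\Lambda$ of square $-2$ which are orthogonal to $h$. No such $\delta$ lies in $N$, so these loci form a locally finite family of hypersurfaces. The complement $\mathcal D^\circ$ has two connected components, each of dimension $5$, and they are exchanged by $\sigma\mapsto\bar\sigma$. By the Torelli theorem and the surjectivity of the period map, the points of $Z$ are the orbits on $\mathcal D^\circ$ of the kernel of $O(T)\rightarrow O(\Delta)$, cf.~\cite{dolgachev}. So $Z$ has one or two irreducible components.

Replacing $(X,j)$ by its complex conjugate changes the sign of all first Chern classes and conjugates the period. The conjugate pair is therefore marked by $-\eta$ and has period $\C\bar\sigma$. Thus complex conjugation preserves $Z$ and acts transitively on its components. Let $F_0\subseteq\C$ be the number field fixed by the stabilizer of $Z$ in $\Gal(\overline\Q/\Q)$. Then $Z$ is defined and irreducible over $F_0$.

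For a very general point $(X,j)$ of $Z$ the map $j$ is an isomorphism. Since $T$ has odd rank, its only Hodge isometries are then $\pm1$ \cite[Ch.~3]{huybrechts}. Suppose that an automorphism of $X$ acts on $N$ by an element $w\in W$. It is trivial on $\Delta_{11}$, hence on $T$, hence on $\Delta$. So $w=1$ and the automorphism is the identity. It follows that $Z$ has a dense open substack $Z^\circ$ which is an integral affine variety over $F_0$ with a free action of $W$. The forgetful morphism descends to a morphism $Y=Z^\circ/W\rightarrow\mathcal F$.

Choose a dominant, generically finite morphism $Y\rightarrow\mathbb A^5_{F_0}$, and apply Hilbert's irreducibility theorem to the composite $Z^\circ\rightarrow\mathbb A^5_{F_0}$. We obtain a closed point $y\in Y$ whose fiber in $Z^\circ$ is the spectrum of a field. The residue field $F$ of $y$ is a number field, and $y$ defines a polarized K3 surface $X$ of degree $22$ over $F$. The geometric points of the fiber are the embeddings $j\circ w$, $w\in W$, for some $j\colon N\rightarrow\Pic(X_{\overline F})$. The group $\Gal(\overline F/F)$ permutes them transitively. So it preserves $j(N)$ and acts on it through the whole of $W$. Hence $\#G\geq\#W=\Theta$, and equality holds by part (1).
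\end{proof}

\end{document}
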